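\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathrm{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\HH}{\check{\mathrm{H}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Her}{\mathrm{Her}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Lsc}{Lsc}
\DeclareMathOperator{\bd}{bd}

\begin{document}

\title{Fibrewise comparison and the Cuntz semigroup of $\CC_0(X,A)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a separable C$^*$-algebra of stable rank one and let $X$ be a second countable, locally compact Hausdorff space. We give a necessary and sufficient condition for the natural map $\Cu(\CC_0(X,A))\to\Lsc(X,\Cu(A))$ to be an isomorphism, and express it in cohomological terms for all one-dimensional spaces and all compact polyhedra. The map is always an isomorphism for the interval. It is an isomorphism for every $X$ exactly when all quotients of $A$ are stably projectionless. The main step is to show that, if $\dim X\le 2$ or $A$ has no elementary subquotients, projections in quotients are the only obstruction to passing from fibrewise to global Cuntz comparison. We also compute $\Cu(\CC_0(X,A))$ for every $X$ when $A$ is simple and non-elementary.
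\end{abstract}

\maketitle

\section*{Introduction}

The Cuntz semigroup $\Cu(A)$ records how the positive elements in the stabilisation of a C$^*$-algebra $A$ compare with one another. It goes back to \cite{cu}, and it became a continuous functor with the work of Coward, Elliott and Ivanescu \cite{CEI}. It separates algebras that K-theory and traces do not \cite{toms}, and for the same reason it is hard to compute. A basic test is whether it can be found for $\CC_0(X,A)$ once it is known for $A$. Point evaluations give a map
\[
\alpha\colon\Cu(\CC_0(X,A))\longrightarrow\Lsc(X,\Cu(A)),\qquad \alpha([a])(x)=[a(x)],
\]
into the lower semicontinuous functions, and one asks what this map forgets.

Antoine, Perera and Santiago proved in \cite[Theorem 3.4]{APS} that $\alpha$ is an isomorphism if $X$ is one-dimensional, $A$ is separable of stable rank one, and $\KK_1(I)=0$ for every ideal $I$ of $A$. Their methods were carried over to continuous fields, under the same hypotheses on the space and the fibres, in \cite{ABP}. For \emph{simple} algebras of stable rank one, the interval and the circle were treated without the $\KK_1$ assumption in \cite{ADPS}. In higher dimensions, Robert \cite{robert} showed that for $A=\mathbb C$ the map $\alpha$ is an isomorphism exactly when $\dim X\le2$ and the compact subsets of $X$ have no second cohomology; see also \cite{RT}. Tikuisis \cite{Tik} computed $\Cu(\CC_0(X,A))$ for arbitrary $X$ when $A$ is a simple, unital, $\mathcal Z$-stable ASH algebra. He found that what $\alpha$ forgets is the class of the projections that appear in quotients. More recently, Seth and Vilalta \cite{SV} have studied the regularity of $\Cu(\CC(X,A))$ for pure $A$.

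In this paper we assume only that $A$ is separable and has stable rank one, and we characterise the pairs $(X,A)$ for which $\alpha$ is an isomorphism. No simplicity, nuclearity, strict comparison or bound on $\dim X$ is required.

Section \ref{s:comp} contains the comparison theorem on which the rest depends (Theorem \ref{t:comp}). It shows that the principle found by Tikuisis holds in $\CC(X)$-algebras with fibres of stable rank one if $\dim X\le2$, and in every finite dimension if the fibres have no elementary subquotients. For $\CC(X,A)$ the latter case includes infinite-dimensional spaces. The bound $2$ is optimal. Instead of patching unitaries, we pass to a quotient in which comparison only just fails, so that a single extension problem remains. We solve it by weak cancellation or by general position.

In Section \ref{s:iso} we deduce our main result, Theorem \ref{t:main}. The map $\alpha$ is an isomorphism if and only if two conditions hold: fibrewise equivalent projections in quotients of $\CC_0(X,A\otimes\K)$ are equivalent, and $\dim X\le 2$ in case $A$ has an elementary subquotient. Theorem \ref{t:explicit} makes this explicit. Let $B$ run over the non-zero unital corners of quotients of $A\otimes\K$. For compact $X$, the necessary and sufficient condition reads as follows.
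\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
$\dim X\le1$: & $\HH^1(X)\otimes\KK_1(B)=0$;\\
$X$ a polyhedron, $\dim X=2$: & $\HH^2(X)\otimes\KK_0(B)=0$, and\\
 & $\KK_1(I)=0$ for all ideals $I$ of $B$;\\
$X$ a polyhedron, $\dim X\ge3$: & there is no such $B$.
\end{tabular}
\end{center}
For general spaces of dimension at least two we leave the criterion in terms of projections.

Section \ref{s:ex} is devoted to examples. There we extend the computation of \cite{Tik} to all simple, non-elementary algebras of stable rank one (Theorem \ref{t:simple}), and obtain a K-stability result as a by-product. The construction of positive elements with prescribed classes in the fibres, needed in Theorems \ref{t:main} and \ref{t:simple}, is deferred to Section \ref{s:lsc}.

\section{Preliminary results and definitions}

Apart from algebras of multipliers and of adjointable operators, all C$^*$-algebras are separable. Ideals are closed and two-sided, and $\langle g\rangle$ is the ideal generated by $g$. A \emph{subquotient} is an ideal of a quotient. It is \emph{elementary} if it is isomorphic to the compact operators on a non-zero Hilbert space. Spaces are second countable, locally compact and Hausdorff, and $\HH^*$ is \v Cech cohomology with integer coefficients. The dimension theory we use can be found in \cite{eng}.

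\subsection{Cuntz semigroup}

For $a,b\in D_+$ we write $a\precsim b$ if $a$ is a limit of elements $d^*bd$, and we put $\Her(b)=\overline{bDb}$. The resulting ordered semigroup of classes of $(D\otimes\K)_+$ is $\Cu(D)$. Increasing sequences in $\Cu(D)$ have suprema, and $u\ll[a]$ holds if and only if $u\le[(a-\epsilon)_+]$ for some $\epsilon>0$. Suprema and $\ll$ are preserved by $*$-homomorphisms \cite{CEI}. An element $v$ is \emph{compact} if $v\ll v$. We use the following facts freely.
\begin{enumerate}
\item[(C1)] If $\|a-b\|<\epsilon$, then $(a-\epsilon)_+=d^*bd$ for some $d$ \cite[Lemma 2.2]{KR2}. Hence, if $a\precsim b$, each positive element of $\Her((a-\epsilon)_+)$ has the form $t^*t$ with $t\in\overline{bDa}$.
\item[(C2)] Consequently, if $a\precsim b$ holds in an inductive limit, for elements $a,b$ from one stage, then $(a-\epsilon)_+\precsim b$ holds at some later stage.
\item[(C3)] One has $a\precsim b$ modulo $\langle g\rangle$ if and only if $[a]\le[b]+\infty[g]$ \cite{CRS}.
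\end{enumerate}

Stable rank one passes to quotients, hereditary subalgebras and stabilisations. It implies stable finiteness and cancellation of projections. For $\CC_0(\Omega)$ it means that $\dim\Omega\le1$.

\begin{theorem}\label{t:sr}
Let $A$ have stable rank one.
\begin{enumerate}[{\rm (i)}]
\item If $u+[z]\le w+[(z-\delta)_+]$ in $\Cu(A)$ with $\delta>0$, then $u\le w$ \cite[Theorem 4.3]{RW}.
\item Any two elements of $\Cu(A)$ have an infimum \cite[Theorem 3.8]{APRT}.
\item A class $[a]$ is compact if and only if $a$ is Cuntz equivalent to a projection, if and only if the spectrum of $a$ does not accumulate at $0$ \cite[Theorem 3.5]{BC}.
\end{enumerate}
\end{theorem}

Moreover, invertible elements lift from quotients, so index maps vanish. Thus $\KK_0(I)\to\KK_0(A)$ is injective and $\KK_1(A)\to\KK_1(A/I)$ is surjective for every ideal $I$ of $A$.

A function $f\colon X\to\Cu(A)$ belongs to $\Lsc(X,\Cu(A))$ if the set $\{x\mid u\ll f(x)\}$ is open for each $u\in\Cu(A)$. The range of $\alpha$ consists of such functions by (C1).

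\subsection{$\CC(X)$-algebras}

Let $X$ be compact, and let $D$ be a $\CC(X)$-algebra, so that $\CC(X)$ acts unitally on $D$ by central multipliers. For closed $Y\subseteq X$ put $D(Y)=D/\CC_0(X\setminus Y)D$. A relation holds \emph{over $Y$} if it holds in $D(Y)$. The fibres are the algebras $D(x)=D(\{x\})$. The function $x\mapsto\|a(x)\|$ is upper semicontinuous, with maximum $\|a\|$. Quotients, hereditary subalgebras and the stabilisation of $D$ are again $\CC(X)$-algebras. If $X$ is only locally compact, we view $\CC_0(X,A)$ as an algebra over the one-point compactification $X^+$.

For $a\in D_+$ we write $\hat a(x)=[a(x)]$. Projections $p,q$ are \emph{fibrewise equivalent} if $p(x)$ and $q(x)$ are Murray--von Neumann equivalent for all $x$. Lifting and upper semicontinuity give:
\begin{enumerate}
\item[(C4)] If $a\precsim b$ over a closed set $Y$ and $\epsilon>0$, there is $t\in\overline{bDa}$ with $\|(t^*t-a)(x)\|<\epsilon$ on a neighbourhood of $Y$. In particular, $(a-\epsilon)_+\precsim b$ over a closed neighbourhood of $Y$.
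\end{enumerate}

\section{Comparison in $\CC(X)$-algebras}\label{s:comp}

In this section $X$ is compact and $D$ is a stable $\CC(X)$-algebra whose fibres have stable rank one. We first show that a sufficiently large gap in the fibres yields global comparison. The commutative model for this is the embedding theorem for Hilbert modules in \cite[Section 3]{RT}.

\begin{lemma}\label{l:compl}
Let $b\in D_+$, $z\in\Her(b)_+$ and $\delta>0$. There is $c\in\Her(b)_+$ such that
\begin{enumerate}[{\rm (i)}]
\item $v^*zv\le\delta v^*v$ for all $v\in\overline{cD}$;
\item if $u\in\Cu(D(x))$ and $u+\hat z(x)\le\hat b(x)$, then $u\le\hat c(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=(1-z/\delta)_+\in D^\sim$ and $c=ebe$. On $\overline{eD}$ the element $z$ acts as $\min(z,\delta)$, which gives (i). The element $e^2+(z-\delta/2)_+$ is invertible. Multiplying it on both sides by $b^{1/2}$, we get $[b]\le[c]+[(z-\delta/2)_+]$. Now (ii) follows from Theorem \ref{t:sr}(i).
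\end{proof}

Set $N_n=(n+1)(n+2)/2$, so that $N_n=N_{n-1}+n+1$.

\begin{lemma}\label{l:small}
If $\dim X\le n$ and $h,b\in D_+$ satisfy $N_n\hat h\le\hat b$, then $h\precsim b$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from the empty space and $n=-1$. Let $\epsilon>0$. By (C4) there are an open cover $U_1,\dots,U_m$ of multiplicity at most $n+1$ and elements $t_i\in\overline{bDh}$ with $\|(t_i^*t_i-h)(x)\|<\epsilon$ on $U_i$. Choose an open cover $(V_i)$ with $\overline{V_i}\subseteq U_i$ and $\dim\bd(V_i)\le n-1$. After multiplying by cut-off functions, $t_i$ vanishes outside $U_i$ and the estimate still holds on $V_i$. The closed set $Y=\bigcup_i\bd(V_i)$ has dimension at most $n-1$. Its complement is the disjoint union of the open sets
\[
W_i=V_i\setminus(Y\cup\overline{V_1}\cup\dots\cup\overline{V_{i-1}}),\qquad 1\le i\le m.
\]

Let $z=\sum_it_it_i^*$, so that $\hat z\le(n+1)\hat h$. Take $c$ as in Lemma \ref{l:compl} for $\delta=\epsilon^2/(\|h\|+\epsilon)$. Then $N_{n-1}\hat h\le\hat c$, and so $h\precsim c$ over $Y$ by induction. Hence there is $t_0\in\overline{cD}$ with $\|(t_0^*t_0-h)(x)\|<\epsilon$ on an open set $W_0\supseteq Y$. For $x\in W_0$ and $i\ge1$,
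\[
\|(t_i^*t_0)(x)\|^2\le\|(t_0^*zt_0)(x)\|\le\epsilon^2.
\]
Let $(\lambda_i)_{i=0}^m$ be a partition of unity subordinate to $(W_i)_{i=0}^m$, and put $t=\sum_i\lambda_i^{1/2}t_i\in\overline{bD}$. At each point at most one $\lambda_i$ with $i\ge1$ is non-zero. Therefore $\|t^*t-h\|\le2\epsilon$.
\end{proof}

In the next lemma the gap is measured against $h$ alone, and $a$ may be arbitrarily large.

\begin{lemma}\label{l:large}
Suppose that $\dim X\le n$ and that $a,b,h\in D_+$ satisfy $\hat a+N_n\hat h\le\hat b$. If $a\precsim b$ modulo $\langle h\rangle$, then $a\precsim b$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the closure of $\{t^*t\mid t\in\overline{bDa}\}$. We claim that $\Sigma+r\subseteq\Sigma$ whenever $r\in\Her(a)_+$ and $r\precsim h$.

Given $t\in\overline{bDa}$ and $\delta>0$, apply Lemma \ref{l:compl} to $z=tt^*$. As $z\precsim a$, we obtain $N_n\hat r\le\hat c$, whence $r\precsim c$ by Lemma \ref{l:small}. Choose $v\in\overline{cDr}\subseteq\overline{bDa}$ with $v^*v=(r-\delta)_+$. Then $\|t^*v\|^2\le\delta\|r\|$, so
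\[
\|(t+v)^*(t+v)-(t^*t+r)\|\le\delta+2(\delta\|r\|)^{1/2}.
\]
This proves the claim.

Let $\epsilon>0$, and let $\varphi\colon[0,\infty)\to[0,1]$ be continuous, zero near $0$, and equal to $1$ on $[\epsilon,\infty)$. By (C1) and lifting, there is a contraction $y\in\overline{bD}$ with $y^*y=\varphi(a)$ modulo $\langle h\rangle$. Put $t=y(a-\epsilon)_+^{1/2}$. Then $(a-\epsilon)_+-t^*t$ is a positive element of $\Her(a)\cap\langle h\rangle$. It is therefore a limit of finite sums of elements $a^{1/k}d^*hd\,a^{1/k}$, to each of which the claim applies. Thus $(a-\epsilon)_+\in\Sigma$, and so $(a-\epsilon)_+\precsim b$.
\end{proof}

If the gap cannot be divided, we adapt the classical general position argument for maps of vector bundles.

\begin{lemma}\label{l:abelian}
Let $a,b,h\in D_+$ satisfy $\hat a+\hat h\le\hat b$, and suppose that $\Her(h)\cong\CC_0(\Omega)$ with $\dim\Omega\le3$. If $a\precsim b$ modulo $\langle h\rangle$, then $a\precsim b$.
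\end{lemma}

\begin{proof}
We begin with a general observation. Let $y$ be a positive adjointable operator on a Hilbert $\CC_0(\Omega)$-module that is invertible modulo the compact operators. Let $Z(y)$ be the set of those $\omega$ at which $y$ is not injective on the fibre. For small $\kappa>0$ the operator $(\kappa-y)_+$ is compact. Its fibrewise norm is then a function in $\CC_0(\Omega)$, bounded by $\kappa$ and equal to $\kappa$ exactly on $Z(y)$. Hence $Z(y)$ is compact, and $y$ is invertible if $Z(y)$ is empty. Also, $Z(y')$ lies in any prescribed neighbourhood of $Z(y)$ if $y'\geq0$ is a small enough compact perturbation of $y$.

Put $J=\langle h\rangle$ and $\mathcal E=\overline{Dh}$. This is a Hilbert $\CC_0(\Omega)$-module on which $D^\sim$ acts, and $J$ is identified with its algebra of compact operators. Fix $\epsilon>0$, let $s=(\epsilon-a)_+\in D^\sim$, and choose $t\in\overline{bD}$ with $t^*t=(a-\epsilon/2)_+$ modulo $J$. For each $t'$ in
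\[
\mathcal T=t+(J\cap\overline{bD})
\]
the element $y'=t'^*t'+s^2$ is invertible modulo $J$. Write $Z_{t'}=Z(y')$. It suffices to find $t'\in\mathcal T$ with $Z_{t'}=\varnothing$. Indeed, for small $\kappa$ the element $(\kappa-y')_+$ of $J$ then has norm less than $\kappa$, so $y'$ is invertible in $D^\sim$. As $s(a-\epsilon)_+=0$, this gives $(a-\epsilon)_+\precsim t'^*t'\precsim b$.

Let $\omega_0\in Z_t$, and let $\pi$ be the representation of $D^\sim$ on the fibre $H$ of $\mathcal E$ at $\omega_0$. Put $P=\ker\pi(s)$ and $F=\overline{\pi(b)H}$. Since $\pi(t^*t+s^2)$ is Fredholm, the operator
\[
T=\pi(t)|_P\colon P\to F
\]
has closed range and a kernel of finite dimension $m\ge1$.

\emph{The range of $T$ has codimension at least $m+1$ in $F$.} The restriction of $\pi$ to $D$ is irreducible, so it factors through a fibre $D(x)$, in which we now work. Choose $\delta>0$ with $\pi((h-\delta)_+)\ne0$, and take $\varphi$ as in the previous proof. Since $a\oplus h\precsim b$ in $D(x)$, there are $y_1,y_2\in\overline{bD(x)}$ with
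\[
y_1^*y_1=\varphi(a),\qquad y_2^*y_2=(h-\delta)_+,\qquad y_1^*y_2=0.
\]
Thus $\pi(y_1)|_P$ is an isometry into $F$ that is not surjective, and $T=\pi(ty_1^*)\pi(y_1)|_P$. By stable rank one, $ty_1^*$ is a limit of invertible elements of $\Her(b(x))^\sim$. So $T$ is a limit of semi-Fredholm operators of negative index, possibly $-\infty$. The index is locally constant, and the assertion follows.

\emph{There are a compact neighbourhood $W$ of $\omega_0$ and $\rho>0$ such that the elements $t'$ with $Z_{t'}\cap W=\varnothing$ are dense in the open $\rho$-ball of $\mathcal T$ about $t$.} Choose a row $\xi=(\xi_1,\dots,\xi_m)$ in $\mathcal E$ whose values at $\omega_0$ form a basis of $\ker T$. Choose a row $\eta=(\eta_0,\dots,\eta_m)$ in $b\mathcal E$ whose values at $\omega_0$ are linearly independent modulo the range of $T$. Restrict all modules to a compact neighbourhood $W$ of $\omega_0$, and for $t'\in\mathcal T$ define
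\begin{gather*}
M_{t'}\colon\mathcal E\oplus\CC(W)^{m+1}\to\mathcal E\oplus\mathcal E\oplus\CC(W)^m,\\
M_{t'}(v,w)=(t'v+\eta w,\ sv,\ \xi^*v).
\end{gather*}
By the choice of $\xi$ and $\eta$, the operator $M_t$ is injective at $\omega_0$. Moreover, $M_{t'}^*M_{t'}$ equals $(t^*t+s^2)\oplus1$ modulo compact operators. By the opening observation we may shrink $W$ and choose $\rho$ so that $M_{t'}$ has an adjointable left inverse $L$ whenever $\|t'-t\|<\rho$.

Fix such a $t'$. The corner of $L$ that maps $\CC(W)^m$ to $\CC(W)^{m+1}$ is a continuous function $\ell\colon W\to\M_{m+1,m}(\mathbb C)$. The non-injective matrices form a finite union of submanifolds of real codimension at least $4$. As $\dim W\le3$, approximating through a three-dimensional polyhedron and using transversality yields an arbitrarily small $z\in\CC_0(\Omega,\M_{m+1,m}(\mathbb C))$ such that $z-\ell$ is injective at each point of $W$. Put $t''=t'+\eta z\xi^*\in\mathcal T$.

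Suppose that $t''v=0$ and $sv=0$ for a vector $v$ in a fibre over $W$. With $w=z\xi^*v$ we have $M_{t'}(v,w)=(0,0,\xi^*v)$. Applying $L$ gives $w=\ell\xi^*v$. Hence $\xi^*v=0$, and then $(v,w)=L(0)=0$. Thus $Z_{t''}\cap W=\varnothing$, as required.

Finally, cover $Z_t$ by the interiors of finitely many such sets $W_1,\dots,W_k$. Choose one $\rho$ that works for all of them, and so small that $Z_{t'}\subseteq\bigcup_iW_i$ on the $\rho$-ball. Each of the conditions $Z_{t'}\cap W_i=\varnothing$ defines a dense open subset of the ball. Any $t'$ in their intersection has $Z_{t'}=\varnothing$.
\end{proof}

\begin{definition}\label{d:adm}
A stable $\CC(X)$-algebra $D$ with fibres of stable rank one is \emph{admissible} if one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $\dim X<\infty$, and $\dim\Omega\le3$ whenever $\CC_0(\Omega)$ is a hereditary subalgebra of a quotient of $D$;
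\item $D$ is a quotient of $\CC(X,A)$, where $A$ is stable, of stable rank one, and has no elementary subquotients.
\end{enumerate}
\end{definition}

\begin{remark}\label{r:adm}
{\rm Admissibility passes to quotients. For $\Omega$ as in (i), the $\CC(X)$-structure gives a continuous map $\Omega\to X$. If $\Omega_x$ is the preimage of $x$, then $\CC_0(\Omega_x)$ is a hereditary subalgebra of a quotient of $D(x)$, so $\dim\Omega_x\le1$. Hurewicz's theorem on dimension-lowering maps, applied to the compact subsets of $\Omega$, gives
\begin{equation}\label{e:hur}
\dim\Omega\le\dim X+\sup\nolimits_x\dim\Omega_x.
\end{equation}
Thus $D$ is admissible if $\dim X\le2$. It is also admissible if $\dim X<\infty$ and no fibre has an elementary subquotient, since then $\Omega$ is empty.}
\end{remark}

\begin{lemma}\label{l:zorn}
Suppose that $a\not\precsim b$ in $D$. There are $\epsilon>0$ and a quotient $E$ of $D$ such that the statement
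\begin{equation}\label{e:good}
(a-\eta)_+\precsim b\ \text{ for some }\eta\in(0,\epsilon)
\end{equation}
fails in $E$, but holds in $E/J$ for each non-zero ideal $J$ of $E$.
\end{lemma}

\begin{proof}
Choose $\epsilon$ with $(a-\epsilon)_+\not\precsim b$. By (C2), if \eqref{e:good} holds modulo the closure of the union of a chain of ideals, it holds modulo one of them, with a slightly larger $\eta$. So Zorn's lemma provides an ideal that is maximal among those modulo which \eqref{e:good} fails.
\end{proof}

\begin{proposition}\label{p:gap}
Let $D$ be admissible, and let $a,b,g\in D_+$ satisfy $\hat a+\hat g\le\hat b$. If $a\precsim b$ modulo $\langle g\rangle$, then $a\precsim b$.
\end{proposition}

\begin{proof}
Assume first that Definition \ref{d:adm}(i) holds, with $n=\dim X$. If $a\not\precsim b$, pass to the quotient $E$ of Lemma \ref{l:zorn}. The hypotheses persist, and they force $g\ne0$ in $E$.

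If all irreducible representations of $\Her(g)$ are finite-dimensional, this algebra is of type I and contains a non-zero $h\ge0$ with $\Her(h)$ commutative \cite[Section 6.1]{ped}. Otherwise, Glimm's lemma \cite[Proposition 4.10]{KR1} gives a non-zero $*$-homomorphism $\M_{N_n}(\CC_0(0,1])\to\Her(g)$, and so a non-zero $h\geq0$ with $N_n[h]\le[g]$. In both cases $(a-\eta)_+\precsim b$ modulo $\langle h\rangle$ for some $\eta<\epsilon$. Lemma \ref{l:abelian} or Lemma \ref{l:large} now gives $(a-\eta)_+\precsim b$ in $E$, a contradiction.

Assume next that (ii) holds. Embed $X$ in the Hilbert cube, let $X_n$ be its projection to the first $n$ coordinates, and let $D_n$ be the image of $\CC(X_n,A)$ in $D$. The first part applies to the $\CC(X_n)$-algebras $D_n$, and their union $D_\infty$ is dense in $D$. By (C1), whenever $u\ll[y]$ in $\Cu(D)$ there are a positive $y_1\in D_\infty$ and $\delta>0$ with $u\le[(y_1-\delta)_+]$ and $[y_1]\ll[y]$.

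Let $u\ll[a]$. Using this and (C3), choose positive $a_1,g_1\in D_\infty$, $w\ll[b]$, $k\in\mathbb N$ and $\delta>0$ with $[a_1]\ll[a]$, $[g_1]\ll[g]$ and
\[
u\le[(a_1-\delta)_+],\qquad [a_1]\le w+k[(g_1-\delta)_+].
\]
By (C4), $X$ is covered by finitely many closed sets, each the preimage of a closed subset of some $X_n$, over which $a_1\oplus g_1\precsim(b-\gamma)_+$ for some $\gamma>0$. Choose a positive $b_1\in D_\infty$ with $b_1\precsim b$ whose class dominates $w$ and $[(b-\gamma)_+]$. Applying (C2) to these finitely many relations, we find $n$ such that
\[
[(a_1-\delta)_+]\le[b_1]+k[(g_1-\delta)_+]\quad\text{in }\Cu(D_n),
\]
and $(a_1-\delta)_+\oplus(g_1-\delta)_+\precsim b_1$ in every fibre of $D_n$. By the first part, $(a_1-\delta)_+\precsim b_1$. Hence $u\le[b]$, and so $[a]\le[b]$.
\end{proof}

\begin{theorem}\label{t:comp}
Let $D$ be admissible and let $a,b\in D_+$. Then $a\precsim b$ if and only if
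\begin{enumerate}[{\rm (i)}]
\item $a(x)\precsim b(x)$ for all $x\in X$, and
\item whenever the images of $a$ and $b$ in a quotient of $D$ are Cuntz equivalent to fibrewise equivalent projections $p$ and $q$, these projections are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $a\precsim b$. Then (i) is clear. In (ii), $p$ is equivalent to some $p'\le q$, and $q-p'$ vanishes in each fibre by finiteness.

Conversely, assume (i) and (ii), and suppose that $a\not\precsim b$. Both conditions pass to quotients, so we may assume that $D$ is the algebra $E$ of Lemma \ref{l:zorn}. Then
\begin{equation}\label{e:nogap}
\text{if }0<\eta<\epsilon\text{ and }\widehat{(a-\eta)_+}+\hat g\le\hat b,\text{ then }g=0.
\end{equation}
Indeed, if $g\neq0$, then after increasing $\eta$ we have $(a-\eta)_+\precsim b$ modulo $\langle g\rangle$. Proposition \ref{p:gap} would then give \eqref{e:good} in $D$.

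Apply \eqref{e:nogap} with $\eta=\epsilon/2$ and $g=a(\eta-a)_+$. It follows that the spectrum of $a$ misses $(0,\epsilon/2)$. Thus $a$ and $(a-\epsilon/4)_+$ are Cuntz equivalent to the same projection $p$.

Let $x\in X$. By (C4), over some closed neighbourhood $Y$ of $x$ there is a projection $p'\in\Her(b)$ equivalent to $p$. Let $g_0\in D_+$ lift $(1-p')b(1-p')\in D(Y)$. Let $\lambda\in\CC(X)_+$ vanish outside $Y$ and equal $1$ on a closed neighbourhood $Y'$ of $x$. Then $g=\lambda g_0$ satisfies $\hat p+\hat g\le\hat b$, so $g=0$. Hence, over $Y'$, the element $b$ lies in the corner cut by $p'$. It is invertible there, because $p'\in\Her(b)$.

Finitely many such sets $Y'$ cover $X$. Therefore the spectrum of $b$ does not accumulate at $0$, and the support projection of $b$ is fibrewise equivalent to $p$. By (ii) we get $a\precsim b$, a contradiction.
\end{proof}

We shall also need the following consequence of Proposition \ref{p:gap}.

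\begin{corollary}\label{c:cancel}
Suppose that $\CC([0,1],D)$ is admissible over $X\times[0,1]$.
\begin{enumerate}[{\rm (i)}]
\item If $r_0,r_1\le e$ are projections in $D$, with $r_0$ equivalent to $r_1$ and $e-r_0$ full, then $r_0$ and $r_1$ are homotopic in $eDe$.
\item If $p,q\in D$ are projections, $p$ is full, and $[p]=[q]$ in $\KK_0(D)$, then $p$ and $q$ are equivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
(i). Proposition \ref{p:gap} applies to
\[
a(s)=r_0,\quad b(s)=(1-s)r_0+sr_1+s(1-s)e,\quad g(s)=s(1-s)(e-r_0),
\]
since $\langle g\rangle=\CC_0((0,1),D)$. So $\Her(b)$ contains a path of projections equivalent to $r_0$. Its endpoints lie below $r_0$ and $r_1$, and equal them by finiteness.

(ii). As $D$ has a full projection, $p\oplus r$ is equivalent to $q\oplus r$ for some projection $r\in D$. Thus $e=p\oplus r$ contains two copies $r_0,r_1$ of $r$, with complements equivalent to $p$ and $q$. Apply (i).
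\end{proof}

\section{The Cuntz semigroup of $\CC_0(X,A)$}\label{s:iso}

From now on $A$ has stable rank one and $X$ is locally compact.

\begin{corollary}\label{c:comp}
If $\dim X\le2$, or if $A$ has no elementary subquotients, the conclusion of Theorem \ref{t:comp} holds for $D=\CC_0(X,A\otimes\K)$.
\end{corollary}

\begin{proof}
The algebra $D$ is an ideal of $\CC(X^+,A\otimes\K)$, which is admissible. In any quotient of the latter, projections that are Cuntz equivalent to the images of $a,b\in D_+$ lie in the image of $D$.
\end{proof}

We say that $\CC_0(X,A)$ is \emph{untwisted} if, in every quotient of $\CC_0(X,A\otimes\K)$, fibrewise equivalent projections are equivalent.

\begin{theorem}\label{t:main}
Let $A$ be a separable C$^*$-algebra of stable rank one, and let $X$ be a second countable, locally compact Hausdorff space. The following are equivalent:
\begin{enumerate}[{\rm (i)}]
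\item $\alpha\colon\Cu(\CC_0(X,A))\to\Lsc(X,\Cu(A))$ is an isomorphism of ordered semigroups.
\item $\alpha$ is an order embedding.
\item $\CC_0(X,A)$ is untwisted, and either $\dim X\le2$ or $A$ has no elementary subquotients.
\end{enumerate}
These conditions hold for $X$ if and only if they hold for all its compact subsets.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and the converse is Proposition \ref{p:onto}. By Corollary \ref{c:comp}, (iii) implies (ii).

Assume (ii). Every ideal of $\CC_0(X,A\otimes\K)$ has the form $\langle g\rangle$. If $a\precsim b$ in each fibre of the quotient by $\langle g\rangle$, then $\hat a\le\hat b+\infty\hat g$ by (C3). Hence $[a]\le[b]+\infty[g]$, and $a\precsim b$ in the quotient. So comparison is determined fibrewise in all quotients. In particular, $\CC_0(X,A)$ is untwisted, and (ii) passes to closed subsets. Conversely, (ii) for all compact subsets gives (ii) for $X$, because the elements $(a-\epsilon)_+$ have compact support.

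It remains to bound $\dim X$ when (ii) holds and $A$ has an elementary subquotient; for $A=\mathbb C$ the bound is due to Robert \cite{robert}. Some quotient of $A\otimes\K$ has $\M_2(\mathbb C)$ as a corner, so comparison in $\CC(Y,\M_2(\mathbb C))$ is determined fibrewise for compact $Y\subseteq X$. Identify $S^2$ with the rank one projections in $\M_2(\mathbb C)$. A continuous map from a closed set $Z\subseteq Y$ to $S^2$ extends to a positive $b\in\CC(Y,\M_2(\mathbb C))$ that is invertible outside $Z$. Then $e_{11}\precsim b$, so $\Her(b)$ contains a projection of constant rank one. This projection extends the given map to $Y$. By Alexandroff's characterisation of dimension, $\dim Y\le2$. Therefore $\dim X\le2$.
\end{proof}

Let $\B(A)$ be the class of algebras $p((A/I)\otimes\K)p$, where $I$ is an ideal of $A$ and $p$ is a non-zero projection. It is closed under passing to non-zero quotients.

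\begin{theorem}\label{t:explicit}
Let $A$ and $X$ be as in Theorem \ref{t:main}.
\begin{enumerate}[{\rm (i)}]
\item If $\B(A)$ is empty, then $\alpha$ is an isomorphism. The converse holds if $X$ contains a copy of $S^2$.
\item If $\dim X\le1$, then $\alpha$ is an isomorphism if and only if $\HH^1(Y)\otimes\KK_1(B)=0$ for all compact $Y\subseteq X$ and all $B\in\B(A)$. For compact $X$ it suffices to take $Y=X$.
\item If $X$ is a compact two-dimensional polyhedron, then $\alpha$ is an isomorphism if and only if, for all $B\in\B(A)$, we have $\HH^2(X)\otimes\KK_0(B)=0$ and $\KK_1(I)=0$ for every ideal $I$ of $B$.
\end{enumerate}
\end{theorem}

The proof needs two lemmas. For a $\CC(X)$-algebra $E$, put
\[
N(E)=\ker\Big(\KK_0(E)\to\prod_{x\in X}\KK_0(E(x))\Big).
\]
By continuity of K-theory, a class that vanishes in $E(x)$ vanishes over a closed neighbourhood of $x$. Recall also that, if $X$ is compact and $\dim X\le d$, then $\HH^d(X)\to\HH^d(Y)$ is surjective for all closed $Y\subseteq X$.

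\begin{lemma}\label{l:N}
Let $X$ be compact.
\begin{enumerate}[{\rm (i)}]
\item If the fibres of $E$ have stable rank one and $J$ is an ideal of $E$, then $N(J)\to N(E)\to N(E/J)$ is exact.
\item If $\dim X\le1$, then $N(\CC(X,I))=\HH^1(X)\otimes\KK_1(I)$ for every C$^*$-algebra $I$. If $\dim X\le2$ and $\KK_1(I)=0$, then $N(\CC(X,I))=\HH^2(X)\otimes\KK_0(I)$.
\item If $\CC(X,A)$ is untwisted and $B\in\B(A)$, then $N(E)=0$ for every quotient $E$ of $\CC(X,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the half-exactness of $\KK_0$ and the injectivity of $\KK_0(J(x))\to\KK_0(E(x))$.

For (ii), when $\dim X\le2$ we have $\KK^0(X)=\HH^0(X)\oplus\HH^2(X)$ and $\KK^1(X)=\HH^1(X)$. As $\HH^0(X)$ and $\HH^1(X)$ are torsion-free, the Tor term in the K\"unneth formula \cite{sch} for $\KK_0(\CC(X,I))$ vanishes in both cases. Point evaluations are jointly injective on the summand $\HH^0(X)\otimes\KK_0(I)$ and vanish on the others.

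In (iii), $E$ is unital and its fibres have cancellation. So each element of $N(E)$ is a difference of fibrewise equivalent projections in $E\otimes\K$. This algebra is a subquotient of $\CC(X,A\otimes\K)$, by Brown's stable isomorphism theorem \cite{brown}.
\end{proof}

For compact $X$, call a subquotient $E$ of $\CC(X,A\otimes\K)$ \emph{stratified} if it has a full projection and a chain of ideals $0=E_0\subseteq\dots\subseteq E_m=E$ with
\[
E_j/E_{j-1}\cong\CC(Y_j,I_j)
\]
as $\CC(X)$-algebras, where $Y_j\subseteq X$ is closed and non-empty. The non-zero fibres of $E$ are stably isomorphic to members of $\B(A)$. Hence each non-zero subquotient of a fibre, and in particular each non-zero $I_j$, is stably isomorphic to an ideal of a member of $\B(A)$.

\begin{lemma}\label{l:strat}
Let $X$ be compact. Suppose that, for every stratified $E$, the algebra $\CC([0,1],E)$ is admissible and $N(E)=0$. Then $\CC(X,A)$ is untwisted.
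\end{lemma}

\begin{proof}
We may assume that $A$ is stable. Call an ideal of $\CC(X,A)$ \emph{basic} if it is a finite sum of ideals $\CC_0(U,I)$. Each ideal is the closure of a directed union of basic ones. Let $p,q$ be fibrewise equivalent projections in $\CC(X,A)/J$. They are equivalent over each member of a finite closed cover of $X$. The projections and these finitely many equivalences lift to the quotient by a basic ideal contained in $J$. So we may assume that $J$ is basic.

The ideal $E=\langle p\rangle$ contains $q$, and $[p]-[q]\in N(E)$. By Corollary \ref{c:cancel}, it is enough to show that $E$ is stratified.

Being generated by a projection, $E$ equals $J'/J$ with $J'$ basic. The ideals of $A$ that occur in $J$ and $J'$ generate, with $0$ and $A$, a finite lattice. Take a maximal chain $0=A_0\subset\dots\subset A_m=A$ in it, and put $I_j=A_j/A_{j-1}$. For each $I$ in the lattice, $(I\cap A_j)+A_{j-1}$ is either $A_{j-1}$ or $A_j$. Therefore the ideals $\CC(X,A_j)$ induce a chain in $E$ with subquotients $\CC_0(Y_j,I_j)$, where $Y_j$ is locally closed.

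To see that $Y_j$ is closed, choose a primitive ideal $P$ of $A$ that contains $A_{j-1}$ but not $A_j$. The set $Z=\{x\mid J(x)\subseteq P\}$ is closed, and $\CC(X,A)/J$ maps onto $\CC(Z,A/P)$. Now $Y_j$ is the set of points of $Z$ at which the image of the projection $p$ is non-zero, and this set is closed. Omitting the empty $Y_j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:explicit}]
We use Theorem \ref{t:main} throughout, and may assume that $X$ is compact.

(i). If $\B(A)$ is empty, then $A$ has no elementary subquotients, and no quotient of $\CC(X,A\otimes\K)$ has a non-zero projection. For the converse use Lemma \ref{l:N}(iii). If $B\in\B(A)$, then $N(\CC(S^2,B))\cong\KK_0(B)$ by Bott periodicity, and $[1_B]$ has infinite order.

(ii). Necessity follows from Lemma \ref{l:N}(ii) and (iii). For sufficiency, let $E$ be stratified. As $\dim(X\times[0,1])\le2$, we only need to show that $N(E)=0$. The structure map makes $\KK_*(E)$ a module over $\KK^*(X)$. By induction on the length of the chain, $N(E/E_1)=0$. By Lemma \ref{l:N}, $N(E)$ is then the image of $\HH^1(Y_1)\otimes\KK_1(I_1)$. It is thus generated by products $u\cdot\theta$ with $u\in\HH^1(X)=\KK^1(X)$ and $\theta\in\KK_1(E)$. We show that all such products vanish.

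We may assume that $\HH^1(X)\neq0$. This group is torsion-free, hence flat, so its tensor product with the cyclic subgroup of $\KK_1(E(x))$ generated by $\theta(x)$ is zero. Thus $\theta(x)$ has finite order $n_x$, and $\HH^1(X)$ is divisible by $n_x$. By compactness there is $n$ such that $\HH^1(X)=n\HH^1(X)$ and $n\theta$ vanishes near each point. Write $u=nu'$.

By Ostrand's theorem, $X=U_1\cup U_2$, where each $U_i$ is a finite disjoint union of open sets over whose closures $n\theta$ vanishes. Choose an open $V$ with $X\setminus U_2\subseteq V\subseteq\overline V\subseteq U_1$ and $\dim\bd(V)\le0$. Then $n\theta$ vanishes over $\overline V$ and over $X\setminus V$. By the Mayer--Vietoris sequence, $n\theta=\partial\zeta$ for some $\zeta\in\KK_0(E(\bd(V)))$. Since $\KK^1(\bd(V))=0$,
\[
u\cdot\theta=u'\cdot\partial\zeta=\pm\partial(u'|_{\bd(V)}\cdot\zeta)=0.
\]

(iii). Suppose that $\alpha$ is an isomorphism. Choose a closed disc $\Delta\subseteq X$ with boundary circle $\T$. Applying (ii) to $\T$ shows that $\KK_1(B)=0$ for all $B\in\B(A)$. Given an ideal $I$ of $B$, the pullback
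\[
E=\CC(\T,B)\oplus_{\CC(\T,B/I)}\CC(\Delta,B/I)
\]
is a quotient of $\CC(X,B)$. Its Mayer--Vietoris sequence embeds the cokernel of $\KK_0(B)\to\KK_0(B/I)$ in $N(E)$. This cokernel is $\KK_1(I)$, and $N(E)=0$ by Lemma \ref{l:N}(iii). The same lemma gives $\HH^2(X)\otimes\KK_0(B)=N(\CC(X,B))=0$.

Conversely, assume the two conditions. By (i) we may suppose that $\B(A)\ne\varnothing$. The finitely generated group $\HH^2(X)$ then has finite order $n$, because $[1_B]$ has infinite order, and each $\KK_0(B)$ is divisible by $n$. Let $E$ be stratified. All subquotients of its fibres have trivial $\KK_1$.

Let $\CC_0(\Omega_x)$ be a hereditary subalgebra of a quotient of $E(x)$. If $\dim\Omega_x>0$, then $\Omega_x$ contains a continuum with more than one point. Removing two of its points gives a subquotient with non-zero $\KK_1$, which is impossible. So $\CC([0,1],E)$ is admissible by \eqref{e:hur}.

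By Lemma \ref{l:N}(i) and (ii), $N(E)$ is annihilated by a power of $n$. It remains to show that it is divisible by $n$. Given $\xi\in N(E)$, triangulate $X$ so that $\xi$ vanishes over each closed simplex. As the fibres have trivial $\KK_1$, the Mayer--Vietoris sequence shows that $\xi$ vanishes over the $1$-skeleton. Hence $\xi$ lies in the image of the boundary map
\[
\bigoplus\nolimits_\sigma\KK_1(E(\partial\sigma))\longrightarrow\KK_0(E),
\]
where $\sigma$ runs over the $2$-simplices. This image is contained in $N(E)$. An element of $\KK_1(E(\partial\sigma))$ vanishes over each edge of a fine subdivision of $\partial\sigma$, so it comes from a finite sum of groups $\KK_0(E(x))$. It is therefore divisible by $n$. Thus $\xi\in nN(E)$, and Lemma \ref{l:strat} applies.
\end{proof}

\section{Examples}\label{s:ex}

\subsection*{Curves and surfaces}

By Theorem \ref{t:explicit}(ii),
\[
\Cu(\CC([0,1],A))\cong\Lsc([0,1],\Cu(A))
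\]
for every separable $A$ of stable rank one, and the same holds for the real line and for finite trees. For the circle, the exact condition is that $\KK_1(B)=0$ for all $B\in\B(A)$.

If all ideals of $A$ have trivial $\KK_1$, then so do all subquotients, since index maps vanish. We thus recover \cite[Theorem 3.4]{APS}. We also see that its hypotheses on $A$ already suffice for the square. Indeed they suffice for every compact $X$ with $\dim X\le2$ and $\HH^2(X)=0$, because the proof of sufficiency in (iii) needs no triangulation when $n=1$. For the real projective plane, $\alpha$ is an isomorphism if $A=\M_{2^\infty}$, but not if $A=\M_{3^\infty}$.

\subsection*{Sharpness of the dimension bound}

Let $X=S^2\times\T$ and $A=\CC(\T)$. Let $q$ represent a vector bundle of rank two over $S^2\times\T^2$ with non-zero second Chern class, and let $p$ represent the trivial line bundle. Then $\hat p\le\hat q$, since complex vector bundles over a circle are trivial. Condition (ii) of Theorem \ref{t:comp} holds as well, because the ranks of $p$ and $q$ differ in every non-zero quotient. However $p\not\precsim q$, as the bundle has no nowhere vanishing section. So $2$ cannot be replaced by $3$ in Corollary \ref{c:comp}.

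\subsection*{Simple algebras}

The following invariant is due to Tikuisis \cite{Tik}. A \emph{datum} $\tau=(f,(q_v))$ consists of a function $f\in\Lsc(X,\Cu(A))$ and, for each compact $v\in\Cu(A)$, a continuous map $q_v$ from $f^{-1}(v)$ to the projections of class $v$ in $A\otimes\K$. Write $(f,(q_v))\le(f',(q'_v))$ if $f\le f'$ and, for all $v$, the projections $q_v$ and $q_v'$ are equivalent over each compact subset of $f^{-1}(v)\cap f'^{-1}(v)$. We identify data that dominate each other.

A positive element $a\in\CC_0(X,A\otimes\K)$ defines a datum $\tau(a)$, with $f=\hat a$ and with $q_v(x)$ the support projection of $a(x)$. Indeed, over a compact set on which $\hat a$ is a constant compact class, these support projections are continuous and represent the class of $a$ \cite[Propositions 3.3 and 3.4]{Tik}.

\begin{theorem}\label{t:simple}
Let $A$ be a separable, simple, non-elementary C$^*$-algebra of stable rank one, and let $X$ be a second countable, locally compact Hausdorff space. Then $[a]\mapsto\tau(a)$ is an order isomorphism from $\Cu(\CC_0(X,A))$ onto the set of data.
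\end{theorem}

\begin{proof}
The quotients of $\CC_0(X,A\otimes\K)$ are the algebras $\CC_0(Y,A\otimes\K)$ with $Y$ closed. A projection in such an algebra is supported on a finite disjoint union of compact sets, on each of which its class is constant. So Corollary \ref{c:comp} says precisely that $a\precsim b$ if and only if $\tau(a)\le\tau(b)$. Surjectivity is proved in Proposition \ref{p:onto}.
\end{proof}

Under this isomorphism, addition corresponds to adding the functions and taking direct sums of the projections.

\subsection*{Unitary groups}

It is shown in \cite{EHSSTW} that unital, simple, pure C$^*$-algebras whose quasitraces are traces are K-stable. In stable rank one, none of the assumptions of simplicity, pureness or traciality is needed.

\begin{corollary}
Let $A$ be unital, of stable rank one, and without elementary subquotients. Then $A$ is K-stable, that is, the inclusions $\mathrm U_{n-1}(A)\to\mathrm U_n(A)$, $n\ge2$, are weak homotopy equivalences.
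\end{corollary}

\begin{proof}
Let $S_n$ be the space of columns $\xi\in A^n$ with $\xi^*\xi=1$, and let $\xi\colon S^k\to S_n$ be continuous. By Corollary \ref{c:cancel}(i), $\xi\xi^*$ is homotopic to $e_{11}$ in $\M_n(\CC(S^k,A))$. Hence $\xi$ is homotopic to a column $(u,0,\dots,0)$. The columns $(u\cos\theta,\sin\theta,0,\dots,0)$ join this to a constant map. So $S_n$ is weakly contractible, and the fibration $\mathrm U_{n-1}(A)\to\mathrm U_n(A)\to S_n$ gives the result.
\end{proof}

\section{Realising lower semicontinuous functions}\label{s:lsc}

We now prove the two surjectivity statements used above. We assume that $A$ is stable and of stable rank one, and treat two situations together.
\begin{enumerate}
\item[(E)] The map $\alpha$ is an order embedding for $X$, hence for its closed subsets. A function $f\in\Lsc(X,\Cu(A))$ is given, and $\mathcal S=\{a\in\CC_0(X,A)_+\mid\hat a\le f\}$.
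\item[(S)] The algebra $A$ is simple and non-elementary. A datum $\tau=(f,(q_v))$ is given, and $\mathcal S=\{a\in\CC_0(X,A)_+\mid\tau(a)\le\tau\}$.
\end{enumerate}
In case (S) we use the part of Theorem \ref{t:simple} already proved, namely that data determine the order. We write $u<v$ if $u\le v$ and $u\ne v$. Note that $\{x\mid f(x)\le v\}$ is closed for every $v\in\Cu(A)$.

\begin{lemma}\label{l:directed}
Let $X$ be compact, $a_1,a_2\in\mathcal S$ and $\epsilon>0$. There is $d\in\mathcal S$ with $(a_i-2\epsilon)_+\precsim d$ for $i=1,2$.
\end{lemma}

\begin{proof}
Put $b_i=(a_i-\epsilon)_+$. Given $x$, choose $c\ll f(x)$ that dominates both classes $[(a_i(x)-\epsilon/2)_+]$. Then $\hat b_i\le c\le f$ near $x$. So there are a finite closed cover $(K_j)$ of $X$ and elements $c_j\in\Cu(A)$ with
\begin{equation}\label{e:cover}
\hat b_1,\hat b_2\le c_j\le f\quad\text{on }K_j.
\end{equation}

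In case (S) we adjust this cover. For each compact $v$ among the $c_j$, let $K^v$ be the union of those $K_j$ with $c_j=v$. The set $F=K^v\cap f^{-1}(v)$ is compact, and $a_i\precsim q_v$ over $F$. Extend $q_v|_F$ to a projection $e_v$ of constant class $v$ over a closed neighbourhood $F^v$ of $F$ in $K^v$. By (C4) we may arrange that $b_i\precsim e_v$ over $F^v$.

If $x\in K^v\setminus F$, then $f(x)=v+w$ with $w\ne0$. Since $A$ is simple and non-elementary, there is a non-compact $w'\ll w$. The class $v+w'$ is non-compact by cancellation, and $v+w'\le f$ near $x$. By compactness, we may therefore replace the pairs $(K_j,v)$ by the pair $(F^v,v)$ and finitely many pairs with non-compact classes, while keeping \eqref{e:cover}.

In both cases, use Theorem \ref{t:sr}(ii) to define
\[
h(x)=\inf\{c_j\mid x\in K_j\}.
\]
This function takes finitely many values, $\hat b_i\le h\le f$, and $h\ge h(x)$ near each $x$. For each value $v$ of $h$, let $Z_v$ be the closure of $h^{-1}(v)$. Then $h\le v$ on $Z_v$.

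In case (S), if $v$ is compact, then $Z_v\subseteq F^v$. Indeed, let $h(x)=v$, and write $c_j=v+w_j$ for those $j$ with $x\in K_j$. If all $w_j$ were non-zero, simplicity would give a common non-zero lower bound $w$, and $v+w\le v$ would contradict finiteness. So some $c_j$ equals $v$, and $x\in F^v$. For non-compact $v$, and for all $v$ in case (E), let $e_v$ be a constant function of class $v$. The known description of the order now gives, in both cases:
\begin{enumerate}[{\rm (a)}]
\item $b_i\precsim e_v$ over $Z_v$;
\item if $W\subseteq Z_v$ is closed and $d\in\CC(W,A)_+$ satisfies $\hat d(x)<v$ for all $x\in W$, then $d\precsim e_v$ over $W$.
\end{enumerate}

List the values of $h$ as $v_1,\dots,v_r$, so that $v_j\le v_k$ implies $j\le k$. The sets
\[
Y_k=h^{-1}(\{v_1,\dots,v_k\})=Z_{v_1}\cup\dots\cup Z_{v_k}
\]
are closed. Put $b_{i,k}=(b_i-k\epsilon/r)_+$. Starting from $Y_0=\varnothing$, we construct $d_k\in\CC(Y_k,A)_+$ such that $b_{i,k}\precsim d_k$ over $Y_k$, and $d_k\precsim e_{v_j}$ over $Z_{v_j}$ for $j\le k$. The second condition implies that $\hat d_k\le h$.

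Suppose that $d_{k-1}$ is given, and write $v=v_k$ and $W=Y_{k-1}\cap Z_v$. Choose $\delta>0$ with $b_{i,k}\precsim(d_{k-1}-\delta)_+$ over $Y_{k-1}$. On $W$ we have $\hat d_{k-1}\le h<v$. By (b) and (C1) there is $y\in\overline{e_v\CC(Z_v,A)}$ with $y^*y=(d_{k-1}-\delta)_+$ over $W$. Let $\lambda\in\CC(Z_v)_+$ vanish exactly on $W$, and form the row $z=(y,\lambda e_v)$. Define
\[
d_k=\begin{cases}(d_{k-1}-\delta)_+\oplus0&\text{on }Y_{k-1},\\ z^*z&\text{on }Z_v,\end{cases}
\]
where $\M_2(A)$ is identified with $A$ in the usual way. The two formulas agree on $W$. Since $zz^*=yy^*+\lambda^2e_v^2$, we have $d_k\precsim e_v$ over $Z_v$, and $\hat d_k=v$ on $Y_k\setminus Y_{k-1}$. In particular $\hat b_{i,k}\le\hat d_k$, which completes the step in case (E).

In case (S), let $C\subseteq Y_k$ be a compact set on which $\hat b_{i,k}$ and $\hat d_k$ both equal a compact class $u$. If $u\neq v$, then $C\subseteq Y_{k-1}$, where $b_{i,k}\precsim d_k$. If $u=v$, then $C\subseteq Z_v$, where both elements are Cuntz below $e_v$, by (a). Either way their support projections are equivalent over $C$, by finiteness. Hence $b_{i,k}\precsim d_k$ over $Y_k$.

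Let $d=d_r$. Then $(a_i-2\epsilon)_+\precsim d$ and $\hat d\le h\le f$. In case (S), a compact set on which $\hat d=f=v$, with $v$ compact, lies in $Z_v\cap f^{-1}(v)$. There $d\precsim e_v=q_v$. So $d\in\mathcal S$ in both cases.
\end{proof}

\begin{proposition}\label{p:onto}
There is $a\in\CC_0(X,A)_+$ with $\hat a=f$ in case {\rm (E)}, and with $\tau(a)=\tau$ in case {\rm (S)}.
\end{proposition}

\begin{proof}
Assume first that $X$ is compact. By Lemma \ref{l:directed}, the elements $(b-\epsilon)_+$, with $b\in\mathcal S$ and $\epsilon>0$, form a subset of $\mathcal S$ that is directed for $\precsim$. Take a dense sequence $(b_k)$ in $\mathcal S$, and a $\precsim$-increasing sequence $(d_n)$ in $\mathcal S$ that eventually dominates each $(b_k-1/l)_+$. Let $[a]=\sup_n[d_n]$. Then $\hat a\le f$, and $a$ dominates every element of $\mathcal S$ by (C1).

Let $x\in X$ and $[c]\ll f(x)$. Then $\lambda c\in\mathcal S$ for every $\lambda\in\CC(X)_+$ supported close enough to $x$. In case (S), with $v=[c]$ compact, this holds because near $x$ the set $f^{-1}(v)$ is either empty or carries a projection $q_v$ within distance $1/2$ of a constant one. Hence $[c]\le\hat a(x)$, and so $\hat a=f$.

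In case (S), let $v$ be compact and let $C\subseteq f^{-1}(v)$ be a compact set. The class of $a|_C$ is compact, so it equals that of $d_n|_C$ for some $n$. As $d_n\in\mathcal S$, this is the class of $q_v|_C$. Thus $\tau(a)=\tau$.

Now let $X$ be locally compact. In case (S), extend $\tau$ to $X^+$ by $f(\infty)=0$. An element realising this datum vanishes at $\infty$. In case (E), write $X$ as an increasing union of relatively compact open sets $U_n$. The function $f\chi_{U_n}$ is realised over $\overline{U_n}$ by an element $a_n$. This element vanishes on $\bd(U_n)$, so it extends by zero to $X$. The classes $[a_n]$ increase because $\alpha$ is an order embedding, and their supremum is mapped to $f$.
\end{proof}

\end{document}
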